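\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Emod}{\E\text{-}\mathbf{Mod}}
\newcommand{\modE}{\mathbf{Mod}\text{-}\E}
\newcommand{\Pb}{\bar{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\col}{colim}

\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the stable twisted homology of orthogonal and symplectic groups:
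a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Djament and Vespa expresses the stable homology of the orthogonal
and symplectic groups of a finite field, with analytic coefficients, in terms of
functor homology. We prove it from first principles, using one explicit isometry
and one dimension-shifting induction. The argument is the same for both families
of groups and in all characteristics, and works over any commutative ring.

\smallskip
\begin{center}\textbf{R\'esum\'e}\end{center}

Un th\'eor\`eme de Djament et Vespa ram\`ene \`a l'homologie des foncteurs
l'homologie stable, \`a coefficients analytiques, des groupes orthogonaux et
symplectiques d'un corps fini. Nous en donnons une preuve directe, valable sur
tout anneau commutatif, qui tient en une isom\'etrie explicite et une
r\'ecurrence par d\'ecalage.
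\end{abstract}

\noindent
{\small\emph{Keywords:} stable homology, orthogonal groups, symplectic groups,
polynomial functors, Eichler transformations.

\noindent\emph{Math. classification:} 20J05, 20J06, 18A25, 18G15.}

\section*{Introduction}

A functor $F$ on vector spaces over a field $k$ yields compatible
representations $F(k^{2n})$ of the groups $O_{n,n}(k)$ and $Sp_{2n}(k)$. When
$F$ is polynomial, the colimit over $n$ of the homology of these representations
is determined by the homology with constant coefficients and by Tor groups
between functors. The purpose of this note is to give a short proof of this fact.

For general linear groups, the corresponding result is due to Betley \cite{Bet}
and Suslin \cite[Appendix]{FFSS} over finite fields, and to Scorichenko
\cite{Sco} over all rings. Djament and Vespa \cite{DV} settled the orthogonal
and symplectic cases over finite fields. Their proof passes through categories
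of spaces with forms. It identifies a category of fractions with a Burnside
category, decomposes Mackey functors by M\"obius inversion, and then applies a
vanishing theorem of Djament \cite{Dja07} and a comparison theorem of Suslin.
Djament \cite{Dja12} later simplified the argument and extended it to unitary
groups over arbitrary rings with involution. His proof is the simplest earlier
one that we know. It first compares stable homology with the homology of the
category of non-degenerate spaces. It then studies the derived Kan extension
along the inclusion into the category of all hermitian spaces, with
Scorichenko's vanishing criterion in place of the category of fractions.

\medskip

We now state the result. Let $k$ and $\kk$ be commutative rings, and let $\E$ be
the category of free $k$-modules of finite rank. For a functor $F$ from $\E$ to
$\kk$-modules, put $F_\infty=\col_n F(k^{2n})$.

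\begin{thm-intro}\label{thm-1}
For every analytic functor $F$ from $\E$ to $\kk$-modules, there are graded
isomorphisms, natural in $F$,
\begin{align*}
H_*(O_\infty(k);F_\infty)&\simeq
 \Tor_*^{\E\times O_\infty(k)}\big(U\mapsto\kk[S^2(U^*)],\,F\big),\\
H_*(Sp_\infty(k);F_\infty)&\simeq
 \Tor_*^{\E\times Sp_\infty(k)}\big(U\mapsto\kk[\Lambda^2(U^*)],\,F\big),
\end{align*}
where the groups act trivially on both arguments of $\Tor$.
\end{thm-intro}

For $k$ a finite field, this is the fundamental theorem of \cite[\S\,3.2]{DV}.
What is new here is the proof. As in \cite{DV}, the known homology with constant
coefficients then gives the following form of the result, which is
\cite[Th\'eor\`eme~1]{DV}.

\begin{thm-intro}\label{thm-2}
If $k=\kk$ is a finite field of odd characteristic and $F$ is polynomial, there
is a natural isomorphism
\[\col_n H_*(O_{n,n}(k);F(k^{2n}))\simeq
\Tor^\E_*\big(U\mapsto k[S^2(U^*)],\,F\big).\]
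\end{thm-intro}

Write $G$ for either infinite group, $V_\infty$ for its standard module, and
$Q(U)$ for the set of quadratic, respectively alternating, forms on $U$. The
proof of Theorem~\ref{thm-1} has three steps.
\begin{enumerate}
\item The functor $L(U)=\kk[\Hom_k(U,V_\infty)]$ is flat and satisfies
$L\otimes_\E F=F_\infty$. Pulling back the hyperbolic form gives a morphism
$L\to\kk[Q]$. It is enough to show that $H_j(G;L)\to H_j(G;\kk[Q])$ is onto, and
that its kernel has no Tor with $F$.
\item A linear form $\ell$ on $U$ acts on $H_j(G;L(U))$ by an operator $t_\ell$:
add a hyperbolic plane, and map $U$ to an isotropic line of that plane by $\ell$.
These operators commute. An explicit isometry shows that their product over a
basis of $U^*$ is a projector onto a copy of $H_j(G;\kk[Q(U)])$. This product
therefore kills the kernel.
\item A functor killed in this way by commuting operators has no Tor with
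polynomial functors.
\end{enumerate}
All linear maps to $V_\infty$ are treated together, injective or not. As a
result, Tor groups are only ever taken over $\E$ and $\E\times G$, and no Kan
extension or comparison theorem between functor categories is needed. Nor do we
use Witt's theorem, or describe any orbit or stabilizer. The proof of
Theorem~\ref{thm-1} assumes only textbook homological algebra.

Several ingredients come from earlier work. Step~1 adapts to $\E$ the flat
functor and the spectral sequence of \cite[\S\S\,1.1 and~2.2]{DV}, which are
constructed there on categories of spaces with forms. Orthogonal sums are also
used to produce maps in homology in \cite[\S\,2.2]{DV} and
\cite[\S\,2.3]{Dja12}. The isometry of step~2 is a form of the classical
Eichler--Siegel transformation. The idea of trivializing an action by adding a
suitable summand goes back to Quillen's treatment of block triangular groups
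\cite{Qui}. The induction in step~3 is the one in the proof of Djament's
vanishing theorem given in \cite[Appendix~D]{DV}, with operators replacing a
decomposition indexed by subspaces. It is also close to Scorichenko's criterion
(see \cite{Dja09}), where a commutation property likewise transmits the
hypothesis to the next stage.

\paragraph*{Organization of the article}
Section~\ref{s-cadre} fixes the setting and proves step~3. Step~1 is
Section~\ref{s-ss}. Section~\ref{s-main} carries out step~2 and proves
Theorem~\ref{thm-1}, and Section~\ref{s-fini} deduces Theorem~\ref{thm-2}.
Appendix~\ref{s-app} collects the standard facts on functor categories that we
use.

\paragraph*{Notation used throughout the article}
The objects of $\E$ are taken to be the modules $k^r$, and $U^*$ is the dual of
$U$. We write $\Emod$ and $\modE$ for the categories of covariant and
contravariant functors from $\E$ to $\kk$-modules. Unadorned tensor products are
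over $\kk$, and $\kk[S]$ is the free module on a set $S$. The effect of a
contravariant functor on a map $\varphi$ is written $\varphi^*$.

For $F$ in $\Emod$, put $\Delta F(U)=\Ker\big(F(U\oplus k)\to F(U)\big)$. The
functor $F$ is \emph{polynomial} if $\Delta^dF=0$ for some $d$, and
\emph{analytic} if it is a colimit of polynomial functors.

\section{Formal framework}\label{s-cadre}

This section sets up a common notation for the two families of groups, and then
proves the vanishing criterion.

\subsection{Forms and their isometry groups}

\begin{conv}
\textbf{From now on, $Q(U)$ denotes either $S^2(U^*)$ (the orthogonal case) or
$\Lambda^2(U^*)$ (the symplectic case).} In both cases, $\xi\cdot\eta\in Q(U)$
is the product of the linear forms $\xi$ and $\eta$.
\end{conv}

Let $x_1,\dots,x_r$ be the coordinates of $U$. The monomial bases of $S^2$ and
$\Lambda^2$ give two properties.
\begin{itemize}
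\item[(Q1)] Every $q\in Q(U)$ can be written $\sum_i x_i\cdot\lambda_i$ with
$\lambda_i\in U^*$.
\item[(Q2)] Every element of $Q(E\oplus U)$ can be written
$q'+q''+\sum_i x_i\cdot\beta_i$, where $q'$ and $q''$ are its restrictions to
$E$ and $U$, for unique $\beta_i\in E^*$.
\end{itemize}

We consider modules $E$ of $\E$ equipped with a form $q_E\in Q(E)$. An
\emph{isometry} $g:E\to E'$ is a linear isomorphism such that $g^*q_{E'}=q_E$.
The orthogonal sum $E\perp E'$ is $E\oplus E'$ with the form $q_E+q_{E'}$.

\begin{nota}
Let $V_n$ be $k^{2n}$, with coordinates $x_1,y_1,\dots,x_n,y_n$ and form
$h_n=\sum_i x_i\cdot y_i$. Thus $V_{n+1}=V_n\perp V_1$. Its isometry group $G_n$
is $O_{n,n}(k)$ or $Sp_{2n}(k)$. We put $V_\infty=\bigcup_n V_n$ and
$G=\bigcup_n G_n$.
\end{nota}

Homology commutes with filtered colimits, so
$H_*(G;F_\infty)=\col_n H_*(G_n;F(V_n))$.

\subsection{A vanishing criterion}

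\begin{defi}
An \emph{annihilating system} on a functor $Y$ of $\modE$ is a family of
$\kk$-linear maps $t_\ell:Y(U)\to Y(U)$, for $U$ in $\E$ and $\ell\in U^*$, such
that:
\begin{itemize}
\item[(N)] $\varphi^*t_\ell=t_{\ell\circ\varphi}\,\varphi^*$ for every linear
map $\varphi:U'\to U$;
\item[(C)] $t_0=\id$, and $t_\ell t_{\ell'}=t_{\ell'}t_\ell$ for all
$\ell,\ell'\in U^*$;
\item[(A)] for every $U$, some product $t_{\ell_1}\cdots t_{\ell_r}$ is zero on
$Y(U)$.
\end{itemize}
\end{defi}

Let $\Pb(U)$ be the kernel of the augmentation $\kk[U^*]\to\kk$. It is free on
the elements $[0]-[\ell]$ with $\ell\neq0$. We use the standard isomorphism
\begin{equation}\label{eq-shift}
\Tor^\E_*(Y\otimes\Pb,F)\simeq\Tor^\E_*(Y,\Delta F),
\end{equation}
whose proof is recalled in Lemma~\ref{lm-shift}.

\begin{pr}\label{pr-annul}
If $Y$ has an annihilating system and $F$ is analytic, then $\Tor^\E_*(Y,F)=0$.
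\end{pr}

\begin{proof}
Define
\[\mu:Y\otimes\Pb\to Y,\qquad z\otimes([0]-[\ell])\mapsto z-t_\ell z.\]
The formula also holds for $\ell=0$, since $t_0=\id$, and $\mu$ is natural by
(N). It is surjective because, with $\ell_1,\dots,\ell_r$ as in (A),
\[z=z-t_{\ell_1}\cdots t_{\ell_r}z
=\sum_{i=1}^r(\id-t_{\ell_i})\,t_{\ell_{i+1}}\cdots t_{\ell_r}z.\]
The maps $t_\ell\otimes\id$ form an annihilating system on $Y\otimes\Pb$, and
$\mu\,(t_\ell\otimes\id)=t_\ell\,\mu$ by (C). They therefore restrict to an
annihilating system on $Y'=\Ker\mu$. By \eqref{eq-shift}, the long exact
sequence of $0\to Y'\to Y\otimes\Pb\to Y\to0$ contains
\[\Tor^\E_i(Y,\Delta F)\to\Tor^\E_i(Y,F)\to\Tor^\E_{i-1}(Y',F).\]

We show by induction on $i+d$ that $\Tor^\E_i(Y,F)=0$ whenever $Y$ has an
annihilating system and $\Delta^dF=0$. This is trivial if $d=0$ or $i<0$.
Otherwise both outer terms above vanish by the induction hypothesis. Finally, an
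analytic functor is a filtered colimit of polynomial ones
(Appendix~\ref{s-app}), and Tor commutes with filtered colimits.
\end{proof}

\section{A spectral sequence for stable homology}\label{s-ss}

Here we construct the morphism of Theorem~\ref{thm-1} and give a condition for
it to be bijective. The functor $F$ of $\Emod$ is arbitrary in this section.

Choose a resolution $R_\bullet\to F$ by direct sums of standard projectives, and
a free resolution $B_\bullet$ of the trivial $\kk[G]$-module $\kk$. The total
complex of $R_\bullet\otimes B_\bullet$ is a projective resolution over
$\E\times G$ of $F$ with the trivial action. Let $M$ be a functor of $\modE$
with an action of $G$; we pass from left to right actions by inversion. Then
$\Tor^{\E\times G}_*(M,F)$ is the homology of the total complex of
\begin{equation}\label{eq-bic}
(M\otimes_\E R_\bullet)\otimes_G B_\bullet
\;\simeq\;(M\otimes_G B_\bullet)\otimes_\E R_\bullet.
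\end{equation}
Taking homology along $B_\bullet$ first gives a first quadrant spectral
sequence, natural in $M$:
\begin{equation}\label{eq-ss}
E^2_{i,j}=\Tor^\E_i(H_j(G;M),F)\Rightarrow\Tor^{\E\times G}_{i+j}(M,F).
\end{equation}

Consider the functor $L(U)=\kk[\Hom_k(U,V_\infty)]$, on which $G$ acts by
postcomposition. It is the filtered colimit of the standard projectives
$P_{V_n}$. Hence $L\otimes_\E-$ is the exact functor $F\mapsto F_\infty$,
compatibly with the action of $G$. So $L\otimes_\E R_\bullet$ is a resolution of
$F_\infty$, and \eqref{eq-bic} gives a natural isomorphism
$\Tor^{\E\times G}_*(L,F)\simeq H_*(G;F_\infty)$.

Let $G$ act trivially on $\kk[Q]$. There is an equivariant morphism
\[\pi:L\to\kk[Q],\qquad [f]\mapsto[f^*h_n]\quad\text{for any $n$ with }
f(U)\subset V_n.\]
It induces a morphism, natural in $F$,
\[\theta_F:H_*(G;F_\infty)\to\Tor^{\E\times G}_*(\kk[Q],F).\]

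\begin{nota}
We put $X_j=H_j(G;L)$ and $Z_j=H_j(G;\kk[Q])$, which are functors of $\modE$,
and write $\pi_j:X_j\to Z_j$ for the morphism induced by $\pi$.
\end{nota}

\begin{pr}\label{pr-red}
Suppose that, for every $j$, the morphism $\pi_j$ is surjective and
$\Tor^\E_*(\Ker\pi_j,F)=0$. Then $\theta_F$ is an isomorphism.
\end{pr}

\begin{proof}
By the long exact sequence of Tor, $\pi$ induces an isomorphism between the
second pages of the spectral sequences \eqref{eq-ss} for $L$ and $\kk[Q]$. It
therefore induces an isomorphism between their abutments.
\end{proof}

\section{The case of orthogonal and symplectic groups}\label{s-main}

We now check the hypotheses of Proposition~\ref{pr-red}. We first describe $X_j$
and $Z_j$ as the homology of groupoids, so that orthogonal sums can be formed
freely.

\subsection{Groupoids of linear maps to hyperbolic modules}

\begin{defi}
Let $U$ be an object of $\E$. In the following two groupoids, $E$ runs over the
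modules with a form that are isometric to $V_n$.
\begin{itemize}
\item The objects of $\M_n(U)$ are the pairs $(E,f)$, where $f:U\to E$ is any
linear map. A morphism $(E,f)\to(E',f')$ is an isometry $g:E\to E'$ such that
$gf=f'$.
\item The objects of $\N_n(U)$ are the pairs $(E,q)$, where $q\in Q(U)$. The
morphisms $(E,q)\to(E',q')$ are the isometries $E\to E'$ if $q=q'$, and there
are none otherwise.
\end{itemize}
We write $p:\M_n(U)\to\N_n(U)$ for the functor $(E,f)\mapsto(E,f^*q_E)$.
\end{defi}

The orthogonal sum
\[(E,f)\perp(E',f')=\big(E\perp E',\ u\mapsto(f(u),f'(u))\big)\]
is a functor $\M_n(U)\times\M_m(U)\to\M_{n+m}(U)$. It is associative and
commutative up to natural isomorphism. We call \emph{stabilization} the functors
\[(E,f)\mapsto(E,f)\perp(V_1,0)\qquad\text{and}\qquad
(E,q)\mapsto(E\perp V_1,q).\]

\begin{lm}\label{lm-grp}
There are isomorphisms, natural in $U$,
\[X_j(U)\simeq\col_n H_j(\M_n(U);\kk),\qquad
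Z_j(U)\simeq\col_n H_j(\N_n(U);\kk),\]
where the colimits are taken along stabilization. Under these isomorphisms,
$\pi_j$ is induced by $p$.
\end{lm}

\begin{proof}
Each groupoid is equivalent to its full subgroupoid of objects with $E=V_n$.
These subgroupoids are preserved by $p$, by stabilization and by pullback in
$U$. They are the action groupoids of $G_n$ on the sets $S=\Hom_k(U,V_n)$ and
$S=Q(U)$ respectively. The chain complex of the nerve of such an action groupoid
is the bar complex computing $H_*(G_n;\kk[S])$. Pass to the colimit over $n$.
\end{proof}

Naturally isomorphic functors induce the same map in homology. Consequently, a
sequence of functors between these groupoids, which shifts $n$ by a constant and
commutes with stabilization up to natural isomorphism, induces a map between the
colimits. Stabilization itself induces the identity.

In particular, for an object $a$ of $\M_m(U)$, the functors $-\perp a$ induce an
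endomorphism $T_a$ of $X_j(U)$. It depends only on the isomorphism class of $a$,
and $T_aT_b=T_{a\perp b}=T_bT_a$.

\begin{defi}
For $\ell\in U^*$, let $a_\ell$ be the object
$\big(V_1,\ u\mapsto(\ell(u),0)\big)$ of $\M_1(U)$, and put $t_\ell=T_{a_\ell}$.
\end{defi}

\begin{lm}\label{lm-op}
The operators $t_\ell$ on $X_j$ satisfy \textup{(N)} and \textup{(C)}, and
$\pi_j\,t_\ell=\pi_j$.
\end{lm}

\begin{proof}
For $\varphi:U'\to U$ we have
$\varphi^*(b\perp a_\ell)=\varphi^*b\perp a_{\ell\circ\varphi}$, which gives
(N). The operators $T_a$ commute and $-\perp a_0$ is stabilization, which gives
(C). The map $u\mapsto(\ell(u),0)$ pulls $h_1$ back to $\ell\cdot0=0$. Hence
$p(b\perp a_\ell)$ is the stabilization of $p(b)$, and $\pi_jt_\ell=\pi_j$.
\end{proof}

\subsection{The fundamental theorem}

The next statement contains Theorem~\ref{thm-1}.

\begin{thm}\label{thm-main}
For every analytic functor $F$ of $\Emod$, the natural morphism
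$\theta_F:H_*(G;F_\infty)\to\Tor^{\E\times G}_*(\kk[Q],F)$ is an isomorphism.
\end{thm}

The proof rests on one lemma. Fix $U$, with coordinates $x_1,\dots,x_r$, and let
$y_1,\dots,y_r$ be the coordinates of a further copy of $k^r$. For $q\in Q(U)$,
let $W_q$ be $U\oplus k^r$ with the form
\[q+\sum_i x_i\cdot y_i.\]
By (Q1), this form can be written $\sum_i x_i\cdot(y_i+\lambda_i)$ with
$\lambda_i\in U^*$. The linear forms $x_i$ and $y_i+\lambda_i$ are a basis of
the dual of $W_q$, so $W_q$ is isometric to $V_r$. We thus have an object
\[s_q=\big(W_q,\ u\mapsto(u,0)\big)\]
of $\M_r(U)$. It satisfies $p(s_q)=(W_q,q)$. For $q=0$, reordering the
coordinates gives
\begin{equation}\label{eq-s0}
s_0\simeq a_{x_1}\perp\dots\perp a_{x_r}.
\end{equation}

The lemma says that, once $s_0$ has been added, a map $f$ is remembered only
through the form that it induces on $U$.

\begin{lm}\label{lm-abs}
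For $(E,f)$ in $\M_n(U)$, put $q=f^*q_E$. There is an isomorphism
\[\Phi:(E,0)\perp s_q\xrightarrow{\ \simeq\ }(E,f)\perp s_0\]
in $\M_{n+r}(U)$, natural in $(E,f)$.
\end{lm}

\begin{proof}
Let $\alpha:E\oplus U\to E$ be the map $(e,u)\mapsto e+f(u)$. By (Q2), there is
a unique linear map $\beta=(\beta_1,\dots,\beta_r):E\to k^r$ such that
\begin{equation}\label{eq-beta}
\alpha^*q_E=q_E+q+\sum_i x_i\cdot\beta_i.
\end{equation}
Define an endomorphism of $E\oplus U\oplus k^r$ by
\[\Phi(e,u,w)=\big(e+f(u),\ u,\ w-\beta(e)\big).\]
It is bijective, since one recovers $u$, then $e$, then $w$. By \eqref{eq-beta},
\begin{align*}
\Phi^*\Big(q_E+\sum_i x_i\cdot y_i\Big)
&=q_E+q+\sum_i x_i\cdot\beta_i+\sum_i x_i\cdot(y_i-\beta_i)\\
&=q_E+q+\sum_i x_i\cdot y_i.
\end{align*}
So $\Phi$ is an isometry $E\perp W_q\to E\perp W_0$. As
$\Phi(0,u,0)=(f(u),u,0)$, it is a morphism from $(E,0)\perp s_q$ to
$(E,f)\perp s_0$.

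Let $g:(E,f)\to(E',f')$ be a morphism, and use primes for the data attached to
$(E',f')$. Then $q'=q$ and $\alpha'\circ(g\oplus\id)=g\circ\alpha$. Pulling back
the identity \eqref{eq-beta} for $(E',f')$ along $g\oplus\id$ gives
$\beta'g=\beta$, by uniqueness. Together with $gf=f'$, this gives
$\Phi'\circ(g\oplus\id\oplus\id)=(g\oplus\id\oplus\id)\circ\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $j$ and $U$. The functors
\[\sigma:\N_n(U)\to\M_{n+r}(U),\qquad(E,q)\mapsto(E,0)\perp s_q\]
commute with stabilization up to the exchange of $V_1$ and $W_q$. They induce a
map $\sigma_*:Z_j(U)\to X_j(U)$.

We have $p\sigma(E,q)=(E\perp W_q,q)$. Choose an isometry $W_q\simeq V_r$ for
each $q$. Since the morphisms of $\N_n(U)$ do not change $q$, these choices give
a natural isomorphism between $p\sigma$ and $r$-fold stabilization. On the other
hand, Lemma~\ref{lm-abs} is a natural isomorphism between $\sigma p$ and
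$-\perp s_0$. In view of \eqref{eq-s0}, we obtain
\[\pi_j\,\sigma_*=\id\qquad\text{and}\qquad
\sigma_*\,\pi_j=t_{x_1}\cdots t_{x_r}.\]

The first identity shows that $\pi_j$ is surjective. By Lemma~\ref{lm-op}, the
operators $t_\ell$ restrict to $\Ker\pi_j$ and satisfy (N) and (C) there. By the
second identity, they also satisfy (A). Proposition~\ref{pr-annul} gives
$\Tor^\E_*(\Ker\pi_j,F)=0$, and Proposition~\ref{pr-red} completes the proof.
\end{proof}

\begin{rem}
The section $\sigma_*$ is not required to be natural in $U$. Condition (A) is
checked one module at a time, and only the operators $t_\ell$ have to be
natural.
\end{rem}

\section{K\"unneth decompositions and finite fields}\label{s-fini}

For completeness, we derive the forms of the theorem that are used for
computations in \cite{DV}. In this section $F$ is analytic.

\begin{cor}\label{cor-kun}
Suppose that $\kk$ has global dimension at most $1$. Then
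\begin{align*}
H_n(G;F_\infty)
&\simeq\bigoplus_{i+j=n}\Tor^\E_i\big(H_j(G;\kk)\otimes\kk[Q],F\big)\\
&\simeq\bigoplus_{i+j=n}H_j\big(G;\Tor^\E_i(\kk[Q],F)\big),
\end{align*}
with trivial action of $G$ in the last sum. The first isomorphism is natural in
$F$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-main} and \eqref{eq-bic}, $H_*(G;F_\infty)$ is the homology
of $C\otimes D$, where $C=\kk[Q]\otimes_\E R_\bullet$ and
$D=\kk\otimes_G B_\bullet$. Both are non-negatively graded complexes of free
$\kk$-modules. Their modules of boundaries are projective by the hypothesis on
$\kk$, so their cycles are direct summands. Each complex therefore maps
quasi-isomorphically to its homology, equipped with the zero differential.
Replacing $D$ by $H_*(D)$, which is a choice independent of $F$, gives the first
formula. Replacing $C$ by $H_*(C)$ gives the second.
\end{proof}

We quote the following result on constant coefficients, from Fiedorowicz and
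Priddy \cite[Chapter~III, \S\,4]{FP}; it is also quoted in \cite{DV}. Let $k$ be
a finite field. Then $H_j(Sp_\infty(k);k)=0$ for $j>0$. In odd characteristic,
$H_j(O_\infty(k);k)=0$ for $j>0$. In characteristic $2$,
$H_*(O_\infty(k);k)\simeq H_*(\mathbb{Z}/2;k)$.

Inserting this in Corollary~\ref{cor-kun} gives the following statement, which
contains Theorem~\ref{thm-2}.

\begin{cor}
Let $k=\kk$ be a finite field. In the symplectic case, and in the orthogonal
case in odd characteristic, there is a natural isomorphism
\[H_*(G;F_\infty)\simeq\Tor^\E_*(k[Q],F).\]
In the orthogonal case in characteristic $2$, there is a natural isomorphism
\[H_*(G;F_\infty)\simeq\Tor^\E_*(k[Q],F)\otimes H_*(\mathbb{Z}/2;k).\]
\end{cor}

\appendix

\section{Homological algebra in functor categories}\label{s-app}

A general reference is \cite[Appendix~C]{Lod}. The \emph{standard projectives}
$P_W=\kk[\Hom_k(-,W)]$ and $P^W=\kk[\Hom_k(W,-)]$ generate $\modE$ and $\Emod$
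respectively. The tensor product over $\E$ commutes with colimits in each
variable, and Yoneda's lemma gives
\[P_W\otimes_\E F\simeq F(W),\qquad Y\otimes_\E P^W\simeq Y(W).\]
Its derived functors $\Tor^\E_*$ can be computed by resolving either variable,
and they commute with filtered colimits. The same holds over $\E\times G$, where
$G$ is viewed as a category with one object.

The functor $\Delta$ is exact, being a direct summand of
$F\mapsto F(-\oplus k)$. Finite sums and quotients of polynomial functors are
therefore polynomial. An analytic functor is a quotient of a direct sum of
polynomial functors, so it is the filtered union of the images of the finite
subsums, which are polynomial.

\begin{lm}\label{lm-shift}
For $Y$ in $\modE$ and $F$ in $\Emod$, we have
$\Tor^\E_*(Y\otimes\Pb,F)\simeq\Tor^\E_*(Y,\Delta F)$.
\end{lm}

\begin{proof}
We have $\Pb=\Ker(P_k\to P_0)$ and $P_W\otimes P_k\simeq P_{W\oplus k}$. So
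$P_W\otimes\Pb$ is the kernel of the split epimorphism $P_{W\oplus k}\to P_W$.
It is therefore projective, and
\[(P_W\otimes\Pb)\otimes_\E F\simeq\Delta F(W)\simeq P_W\otimes_\E\Delta F.\]
This isomorphism is natural in $W$. By Yoneda's lemma, it is then compatible
with all morphisms between direct sums of standard projectives. Let $K_\bullet$
be a resolution of $Y$ by such sums. Since $\Pb$ has free values,
$K_\bullet\otimes\Pb$ is a projective resolution of $Y\otimes\Pb$, and the
complexes $(K_\bullet\otimes\Pb)\otimes_\E F$ and $K_\bullet\otimes_\E\Delta F$
are isomorphic.
\end{proof}

\end{document}
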